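\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Surf}{\mathcal{S}}
\newcommand{\Emb}{\mathrm{Emb}^k(M,\R^n)}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\title{A Short Proof that Signed Distance Functions\\ are Generically Morse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Song, Yim and Monod proved that the signed distance to a generic closed surface in $\R^3$ is a topological Morse function with finitely many critical points, all non-degenerate in the Min-type sense. We give a short, self-contained proof. Sard's theorem is applied to one explicit function, a weighted sum of squared distances. A single perturbation, which pulls the surface towards a critical point, then excludes extra contact points and osculating spheres at the same time. The argument needs no multijet transversality, no structure theory of the medial axis and no case analysis. It applies to $C^k$ hypersurfaces of $\R^n$ for all $n\ge2$ and $k\ge2$.
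\end{abstract}

\section{Introduction}

The signed distance function of a solid records both its thickness and the size of the gaps around it, and the persistent homology of this function is used to describe porous and branching shapes. To read a barcode geometrically, one wants finitely many critical points, each with a Morse index. Distance functions are not smooth, so the classical genericity of Morse functions does not provide this.

Song, Yim and Monod \cite[Section 3.3]{SYM} proved the required statement for $C^k$ surfaces in $\R^3$, $k\ge3$. They start from Yomdin's theorem on generic contact sets \cite{Yomdin} and from the classification of generic cut loci due to Mather \cite{Mather} and others. They then make a separate transversality computation for each way in which a critical point can degenerate, and conclude with the normal form of Gershkovich and Rubinstein \cite{GR}. Arnal, Cohen-Steiner and Divol \cite{ACSD} extended the result to $C^2$ submanifolds of any dimension and codimension, and also proved openness and stability. They obtain density by applying Thom-type transversality theorems to several subsets of multijet spaces, and they too use the theory of \cite{GR}. Guidolin, Lerario, Ren and Scolamiero \cite{GLRS} treat algebraic hypersurfaces by a parametric multijet theorem.

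\textbf{Contributions.}
We reprove the theorem of \cite{SYM}, with all of its non-degeneracy conditions, for closed $C^k$ hypersurfaces of $\R^n$ with $k\ge2$ (Theorem~\ref{thm:main}). None of the results above is used. A critical point $q$ of the distance to $\iota(M)$ is a convex combination $\sum t_i\,\iota(x_i)$ of some of its nearest points, and these data form a stationary point of
\[
L_\iota(q,x,t)=\frac12\sum_{i=1}^m t_i\,\|\iota(x_i)-q\|^2 .
\]
The genericity argument has two steps.
\begin{enumerate}
\item For generic $\iota$, the function $L_\iota$ is Morse. One short computation proves this for all $m$.
\item Pull the surface slightly towards $q$, keeping the points $\iota(x_i)$ and their tangent planes fixed. The stationary point does not move. For generic $\iota$ its ball must stay disjoint from the surface, because the boundary of a closed set of embeddings is nowhere dense. Hence there was room to spare: the sphere has no other contact point and does not osculate.
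\end{enumerate}
The remaining conditions follow by linear algebra from the Hessian of $L_\iota$. We also prove the topological normal forms directly.

Several ingredients are borrowed. The function $L_\iota$ is the usual Lagrangian of a minimax problem, and the reduction to finitely many smooth functions is standard in semi-infinite programming \cite{HK}. Weighted sums also express non-degeneracy in \cite{APS,GLRS}. For loops, an analogue of the case $m=2$ of the first step is proved in \cite{BSY}. The category argument in the second step is the one behind Fort's theorem on semicontinuous maps \cite{Fort}. What we believe to be new is its combination with the inward pull, which replaces the transversality arguments for extra contacts and osculation.

\textbf{Outline.}
Section~\ref{sec:background} fixes the definitions and states the classical results we use. Sections~\ref{sec:mintype} and~\ref{sec:normal} describe the distance function near a point. Section~\ref{sec:generic} contains the genericity argument and the main theorem.

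\section{Background and Classical Tools}\label{sec:background}

Throughout, $n\ge2$, $2\le k\le\infty$, and $M$ is a non-empty closed $C^k$ manifold of dimension $n-1$. The space $\Emb$ of embeddings carries the $C^k$ topology. It is open in the completely metrizable space $C^k(M,\R^n)$ \cite[Chapter 2]{Hirsch}. Therefore a \emph{residual} subset, meaning a countable intersection of dense open sets, is dense.

\textbf{Distance Functions.}
For $\iota\in\Emb$ put $\Surf=\iota(M)$ and $\delta=\dist(\cdot,\Surf)$. The \emph{signed distance} $d$ equals $-\delta$ in the bounded region with boundary $\Surf$, and $\delta$ elsewhere. The \emph{contact set} of $y\in\R^n$ is
\[
\Gamma(y)=\{p\in\Surf \mid \|y-p\|=\delta(y)\}.
\]
It is compact, and it is upper semicontinuous: if $y_j\to y$ and $p_j\in\Gamma(y_j)$, then every limit point of $(p_j)$ lies in $\Gamma(y)$. A \emph{critical point} of $d$ is a point $q\notin\Surf$ with $q\in\conv\Gamma(q)$. This is one of the equivalent definitions in \cite{SYM}.

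\textbf{Topological Morse Functions.}
Let $f:\R^n\to\R$ be continuous. Following Morse \cite{Morse}, a point $y$ is \emph{topologically regular} if $f-f(y)$ is the last coordinate of a topological chart centered at $y$. Otherwise it is \emph{topologically critical}. It is a \emph{non-degenerate topological critical point of index $\lambda$} if, in some topological chart centered at $y$,
\begin{equation}\label{eq:normal}
f=f(y)-\|u\|^2+\|v\|^2,\qquad (u,v)\in\R^\lambda\times\R^{n-\lambda}.
\end{equation}
We call $f$ a \emph{topological Morse function} if every point is regular or has such a chart.

Topologically regular points form an open set, and in a chart \eqref{eq:normal} every point other than $y$ is regular. The point $y$ itself is not. Indeed, the local homology of $\{f\le f(y)\}$ at $y$ vanishes if this set is locally a half-space, whereas shrinking $v$ in \eqref{eq:normal} identifies it with the non-zero homology of $(\R^\lambda,\R^\lambda\setminus0)$.

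\textbf{Classical Tools.}
Besides the implicit function theorem, we use three standard facts.
\begin{itemize}
\item[(T1)] Let $A\subset\R^{N'}$ and $Z\subset\R^N$ be open, and let $0$ be a regular value of a $C^1$ map $F:A\times Z\to\R^N$. Then $0$ is a regular value of $F(a,\cdot)$ for a dense set of $a\in A$. This is Sard's theorem for the projection $F^{-1}(0)\to A$, a $C^1$ map between manifolds of equal dimension \cite[Chapter 3]{Hirsch}.
\item[(T2)] A continuous injection of an open subset of $\R^n$ into $\R^n$ is a homeomorphism onto an open set (invariance of domain).
\item[(T3)] On a neighborhood of $\Surf$, the function $d$ is $C^1$ and $\|\nabla d\|=1$ \cite{KP}.
\end{itemize}

\section{Morse Theory of the Signed Distance}

\subsection{Min-Type Non-Degeneracy}\label{sec:mintype}

We keep the labels of \cite{SYM} for the non-degeneracy conditions. Let $q\notin\Surf$ and $r=\delta(q)$. The first two conditions are the following.
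\begin{itemize}
\item[(N1)] The set $\Gamma(q)=\{p_1,\dots,p_m\}$ is finite. We write $p_i=\iota(x_i)$.
\item[(N2)] (Strict ball condition.) The principal curvatures $\kappa_j$ at each $p_i$, taken with respect to the normal pointing to $q$, are less than $1/r$.
\end{itemize}
In principal coordinates, the Hessian of $\|\iota-q\|^2$ at $x_i$ is $2\operatorname{diag}(1-r\kappa_j)$. So (N2) says exactly that this Hessian is positive definite for each $i$.

\begin{lem}[Min-type representation]\label{lem:mintype}
Assume \textup{(N1)} and \textup{(N2)}. Choose disjoint compact neighborhoods $S_i$ of the $p_i$ in $\Surf$, and put $\alpha_i=\dist(\cdot,S_i)$. For $y$ near $q$, the nearest point to $y$ in $S_i$ is $\iota(\xi_i(y))$, where $\xi_i$ is $C^{k-1}$. Near $q$, the $\alpha_i$ are $C^k$ and
\[
\delta=\min\{\alpha_1,\dots,\alpha_m\},\qquad \nabla\alpha_i(q)=(q-p_i)/r .
\]
The representation is efficient: $\delta$ is not the minimum of fewer than $m$ functions of class $C^1$ near $q$.
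\end{lem}

\begin{proof}
By (N2) and the implicit function theorem, for $y$ near $q$ the function $\|\iota-y\|^2$ has exactly one stationary point $\xi_i(y)$ near $x_i$, and $\xi_i$ is $C^{k-1}$. As $y\to q$, the nearest points to $y$ in $S_i$ tend to $p_i$, so they equal $\iota(\xi_i(y))$. By stationarity, $\alpha_i^2/2$ has gradient $y-\iota(\xi_i(y))$, which is $C^{k-1}$. Since $\alpha_i(q)=r>0$, the function $\alpha_i$ is $C^k$ near $q$. Semicontinuity gives $\Gamma(y)\subset\bigcup S_i$ for $y$ near $q$, whence $\delta=\min\alpha_i$.

The one-sided directional derivatives at $q$ of a finite minimum of $C^1$ functions determine the convex hull of the gradients of those functions that attain the minimum at $q$. Here the hull has $m$ extreme points, because the $\nabla\alpha_i(q)$ are distinct unit vectors. So at least $m$ functions are needed.
\end{proof}

\begin{defi}\label{def:nondeg}
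A critical point $q$ is \emph{Min-type non-degenerate} if it satisfies (N1), (N2) and the following conditions.
\begin{itemize}
\item[(N3a)] The points $p_1,\dots,p_m$ are affinely independent.
\item[(N3b)] The point $q$ lies in the relative interior of their convex hull.
\item[(N3c)] The restriction of $\delta$ to $G=\{\alpha_1=\dots=\alpha_m\}$ has a non-degenerate critical point at $q$, in the smooth sense.
\end{itemize}
\end{defi}

By (N3a), $G$ is a $C^k$ submanifold of codimension $m-1$ near $q$, on which $\delta=\alpha_1$, so (N3c) makes sense. By Lemma~\ref{lem:mintype}, these conditions say that $q$ is a non-degenerate critical point of the Min-type function $\delta$ in the sense of \cite{GR}.

\subsection{Topological Normal Forms}\label{sec:normal}

The next two lemmas are known; see \cite{Grove} for the first and \cite{GR} for the second. We prove them so that the argument is complete. Building charts from monotonicity and (T2) follows Arnal's treatment of finite sets \cite{Arnal}, and radial rescaling is also the method of the non-smooth Morse lemma in \cite{DHK}.

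\begin{lem}[Regular points]\label{lem:regular}
If $y$ is not a critical point of $d$, then it is topologically regular for $d$.
\end{lem}

\begin{proof}
It suffices to find a unit vector $e$ and a ball $B$ around $y$ such that $d$ is strictly monotone on every segment in $B$ parallel to $e$. Then, with $\pi$ the projection onto $e^\perp$, the map $y'\mapsto(\pi(y'-y),\,d(y')-d(y))$ is injective on $B$, and it is a chart by (T2).

If $y\in\Surf$, take $e=\nabla d(y)$ and use (T3). Otherwise $y\notin\conv\Gamma(y)$, so some $e$ satisfies $\ip{y-p}{e}>0$ for all $p\in\Gamma(y)$. By compactness and semicontinuity there is a ball $B$ around $y$, disjoint from $\Surf$, with $\ip{y'-p}{e}>0$ whenever $y',y''\in B$ and $p\in\Gamma(y'')$. If moreover $y''=y'+se$ with $s>0$, then
\[
\delta(y'')^2-\delta(y')^2\ \ge\ \|y''-p\|^2-\|y'-p\|^2=2s\ip{y'-p}{e}+s^2>0. \qedhere
\]
\end{proof}

\begin{lem}[Critical points]\label{lem:normal}
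A Min-type non-degenerate critical point $q$ is a non-degenerate topological critical point of $d$. If $\mu$ is the index of $\delta|_G$ at $q$, its index is $m-1+\mu$ when $d(q)>0$, and $n-(m-1+\mu)$ when $d(q)<0$.
\end{lem}

\begin{proof}
Since $d=\pm\delta$ near $q$, it is enough to treat $\delta$. Write $q=\sum t_ip_i$ with $t_i>0$ and $\sum t_i=1$. Put
\[
\ell=\sum_i t_i\alpha_i-r,\qquad w_i=\alpha_i-r-\ell,\qquad\text{so that}\qquad \delta-r=\ell+\min_i w_i .
\]
Then $\ell(q)=0$ and $\nabla\ell(q)=0$. By (N3a), $w=(w_i)$ is a submersion at $q$ into $W=\{w\in\R^m\mid\sum t_iw_i=0\}$, with zero set $G$. Every non-zero element of $W$ has a negative entry, so $\min_i w_i\le-c\|w\|$ on $W$ for some $c>0$. By (N3c), we can complete $w$ to $C^2$ coordinates $(w,\zeta,v)$ centered at $q$, with $\zeta\in\R^\mu$, in which the quadratic part of $\ell(0,\zeta,v)$ is $-\|\zeta\|^2+\|v\|^2$. Write $u=(w,\zeta)$.

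On a suitable product $U\times V$ of open balls centered at $0$, the function $\ell(u,\cdot)$ is strictly convex, and the implicit function theorem shows that it has a minimizer $\sigma(u)\in V$, of class $C^1$ in $u$. Let
\[
g(u)=\ell(u,\sigma(u)),\qquad h(u)=g(u)+\min_i w_i .
\]
Since $\nabla g(u)=\partial_u\ell(u,\sigma(u))$, the function $g$ is $C^2$ with $\nabla g(0)=0$. Its Hessian in $\zeta$ at $0$ is $-2\,\mathrm{Id}$, because $\partial_\zeta\partial_v\ell(0)=0$. Hence, for small $u\ne0$,
\begin{align*}
\frac{d}{ds}\Big|_{s=1}h(su)
&\le-2\|\zeta\|^2+O(\|w\|\,\|u\|)+o(\|u\|^2)-c\|w\|\\
&\le-2\|u\|^2+o(\|u\|^2)<0 .
\end{align*}
After shrinking $U$, the function $h$ strictly decreases from $h(0)=0$ along every ray. Define
\[
\Phi(u,v)=\left(\sqrt{-h(u)}\,\frac{u}{\|u\|},\ \ \sqrt{\ell(u,v)-g(u)}\,\frac{v-\sigma(u)}{\|v-\sigma(u)\|}\right),
\]
where a component is $0$ if its denominator vanishes. This map is continuous. Its first component determines $u$, by the monotonicity of $h$. Its second then determines $v$, since $\ell(u,\cdot)$ strictly increases along rays from $\sigma(u)$. By (T2), $\Phi$ is a chart, and
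\[
-\|\Phi_1\|^2+\|\Phi_2\|^2=h+\ell-g=\delta-r .
\]
The variable $u$ has dimension $m-1+\mu$.
\end{proof}

\subsection{Generic Hypersurfaces Have Non-Degenerate Critical Points}\label{sec:generic}

For $m\ge2$, let $X_m$ be the manifold of \emph{configurations} $z=(q,x,t)$, where $q\in\R^n$, the points $x_1,\dots,x_m\in M$ are distinct, $t_i>0$ and $\sum t_i=1$. On the disjoint union $X$ of the $X_m$ define
\[
L_\iota(q,x,t)=\frac12\sum_i t_i\|\nu_i\|^2,\qquad \nu_i=\iota(x_i)-q .
\]
Differentiating in $q$, $x$ and $t$ shows that $z$ is a stationary point of $L_\iota$ exactly when
\begin{equation}\label{eq:stationary}
\sum_i t_i\nu_i=0,\qquad \nu_i\perp T_{\iota(x_i)}\Surf\ \text{ for all }i,\qquad \|\nu_1\|=\dots=\|\nu_m\| .
\end{equation}
The common length $r$ is positive, since $\iota(x_1)\neq\iota(x_2)$.

Call $z$ a \emph{contact configuration} of $\iota$ if $q=\sum t_i\iota(x_i)$ and every $\iota(x_i)$ lies in $\Gamma(q)$. Such a $z$ satisfies \eqref{eq:stationary}. By the definition of the convex hull, every critical point $q$ of $d$ belongs to a contact configuration. We do not assume that $\Gamma(q)$ is finite, or that the configuration lists all of it.

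Call a compact set $K\subset X_m$ \emph{small} if its $m$ projections to $M$ lie in pairwise disjoint chart domains. As $X$ is second countable and locally compact, we can fix a countable family $\mathcal K$ of small compact sets such that every neighborhood of any $z\in X$ contains some $K\in\mathcal K$ with $z\in K$. For $K\in\mathcal K$ put
\begin{align*}
\mathcal A_K&=\{\iota\in\Emb\mid L_\iota\text{ has no degenerate stationary point in }K\},\\
\mathcal C_K&=\{\iota\in\Emb\mid \iota\text{ has a contact configuration in }K\}.
\end{align*}

\begin{prop}\label{prop:sard}
The set $\mathcal A_K$ is open and dense, and the set $\mathcal C_K$ is closed.
\end{prop}

\begin{proof}
Being a degenerate stationary point is a closed condition on the pair $(\iota,z)$, and so is being a contact configuration. As $K$ is compact, $\mathcal A_K$ is open and $\mathcal C_K$ is closed.

For density, fix $\iota$. Choose $C^k$ cutoff functions $\chi_i$ supported in the disjoint chart domains, with $\chi_i=1$ on an open neighborhood $U_i$ of the $i$th projection of $K$. Using these charts, set
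\[
\iota_a=\iota+\sum_i\chi_i\,a_i,\qquad a_i:\R^{n-1}\to\R^n\text{ affine}.
\]
This is an embedding for $a=(a_i)$ in an open neighborhood $A$ of $0$. The set $Z\supset K$ of configurations with $x_i\in U_i$ for all $i$ is identified with an open subset of some $\R^N$. The map $F(a,z)=\nabla L_{\iota_a}(z)$ is $C^1$ on $A\times Z$. By (T1), it suffices to show that $0$ is a regular value of $F$.

Let $F(a,z)=0$, and let $\dot z=(\dot q,\dot x,\dot t)$ be orthogonal to the image of $DF(a,z)$. This means that $\partial_{\dot z}$ annihilates, at $(a,z)$, every first derivative of $L=L_{\iota_a}(z)$ with respect to $a$ or $z$. We have
\[
\partial_{\dot a}L=\sum_i t_i\ip{\nu_i}{\dot a_i(x_i)} .
\]
First take each $\dot a_i$ to vanish at $x_i$, with an arbitrary linear part $B_i$. This gives $\sum t_i\ip{\nu_i}{B_i\dot x_i}=0$, and so $\dot x=0$ because $t_i\nu_i\ne0$. Next take the $\dot a_i$ to be arbitrary constants. This gives
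\[
\dot t_i\,\nu_i=t_i\,\dot q\qquad\text{for all }i .
\]
Finally, $\partial_{\dot z}\partial_tL=0$ says that $\ip{\nu_i}{\dot q}$ does not depend on $i$. Its value is $0$, since $\sum t_i\nu_i=0$. Therefore $t_i\|\dot q\|^2=\dot t_i\ip{\nu_i}{\dot q}=0$. So $\dot q=0$, then $\dot t=0$, and $DF(a,z)$ is onto.
\end{proof}

The boundary of a closed set is closed and nowhere dense. Hence
\[
\mathcal G=\bigcap_{K\in\mathcal K}\big(\mathcal A_K\setminus\partial\mathcal C_K\big)
\]
is residual. For $\iota\in\mathcal G$, every stationary point of $L_\iota$ is non-degenerate, and $\iota$ is an interior point of each $\mathcal C_K$ to which it belongs. The next proposition is the key step.

\begin{prop}\label{prop:pull}
Let $\iota\in\mathcal G$, let $z=(q,x,t)$ be a contact configuration of $\iota$, and put $p_i=\iota(x_i)$. Then $\Gamma(q)=\{p_1,\dots,p_m\}$, and \textup{(N2)} holds.
\end{prop}

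\begin{proof}
The function $\beta=\prod_i\|\iota-p_i\|^2$ on $M$ is positive except at the $x_i$. At each $x_i$ it vanishes together with its differential, and its Hessian is positive definite because $\iota$ is an immersion. Pull the surface towards $q$ by setting
\[
\iota_\eps=q+(1-\eps\beta)(\iota-q).
\]
At each $x_i$, the maps $\iota_\eps$ and $\iota$ have the same value and the same differential. By \eqref{eq:stationary}, $z$ is stationary for $L_{\iota_\eps}$ for all small $\eps$. Since $z$ is non-degenerate for $\eps=0$, the implicit function theorem gives a fixed neighborhood of $z$ in which it is the \emph{only} stationary point of $L_{\iota_\eps}$, for all small $\eps$.

Choose $K\in\mathcal K$ inside this neighborhood, with $z\in K$. Then $\iota\in\mathcal C_K$, so $\iota$ is interior to $\mathcal C_K$. Thus $\iota_\eps$ has a contact configuration in $K$ for some small $\eps>0$ with $\eps\beta<1$. That configuration is stationary, so it is $z$. In other words, $(1-\eps\beta)\|\iota-q\|\ge r$ on $M$, and consequently
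\[
\|\iota-q\|^2\ \ge\ r^2+2\eps r^2\beta\qquad\text{on }M,
\]
with equality at the $x_i$. So the $p_i$ are the only contact points, and the Hessian of $\|\iota-q\|^2$ at $x_i$ is at least that of $2\eps r^2\beta$, which is positive definite.
\end{proof}

\begin{prop}\label{prop:hessian}
In the situation of Proposition~\ref{prop:pull}, conditions \textup{(N3a)}, \textup{(N3b)} and \textup{(N3c)} hold at $q$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:mintype} now applies. Put $f_i=\alpha_i^2/2$, so that $\nabla f_i(q)=q-p_i$, and let
\[
\Lambda(y,s)=\sum_i s_if_i(y)=L_\iota(y,\xi(y),s),\qquad \sum_i s_i=1 .
\]
Each $\xi_i(y)$ is stationary for $\|\iota-y\|^2$, so $\nabla L_\iota(y,\xi(y),s)=(\partial_y\Lambda,\,0,\,\partial_s\Lambda)$. Differentiating this identity shows that a null vector $(\dot y,\dot s)$ of the Hessian of $\Lambda$ at $(q,t)$ gives a null vector $(\dot y,D\xi(q)\dot y,\dot s)$ of the Hessian of $L_\iota$ at $z$. The latter is non-degenerate, so the former is too.

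Let $H$ be the Hessian of $\sum t_if_i$ at $q$, and let $T$ be the space of vectors orthogonal to all $p_i-p_j$. The non-degeneracy of $\Lambda$ says that the system
\begin{equation}\label{eq:kernel}
H\dot y=\sum_i\dot s_i\,p_i,\qquad \sum_i\dot s_i=0,\qquad \dot y\in T
\end{equation}
has only the zero solution. Taking $\dot y=0$ gives (N3a). Then (N3b) holds because all $t_i$ are positive, and $G$ is a submanifold near $q$ with tangent space $T$.

If $\dot y\in T$ is a null vector of the quadratic form $H|_T$, then $H\dot y$ lies in $T^\perp=\{\sum\dot s_ip_i\mid\sum\dot s_i=0\}$, so $\dot y=0$ by \eqref{eq:kernel}. The function $\sum t_if_i$ has zero gradient at $q$ and equals $\delta^2/2$ on $G$. Hence $q$ is a critical point of $\delta|_G$, with non-degenerate Hessian $r^{-1}H|_T$. This is (N3c).
\end{proof}

We can now state and prove the main result. For $n=3$ and $k\ge3$ it is the theorem of \cite{SYM}.

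\begin{thm}[Generic signed distances are Morse]\label{thm:main}
Let $n\ge2$ and $2\le k\le\infty$, and let $M$ be a closed $C^k$ manifold of dimension $n-1$. For every $\iota$ in a residual subset of $\Emb$, the signed distance $d$ to $\iota(M)$ is a topological Morse function with finitely many critical points. These coincide with its topological critical points, and each is Min-type non-degenerate: it satisfies \textup{(N1)}, \textup{(N2)}, \textup{(N3a)}, \textup{(N3b)} and \textup{(N3c)}.
\end{thm}

\begin{proof}
Let $\iota\in\mathcal G$. Each critical point belongs to a contact configuration, so it is Min-type non-degenerate by Propositions~\ref{prop:pull} and~\ref{prop:hessian}. By Lemma~\ref{lem:normal} it is a non-degenerate topological critical point. By Lemma~\ref{lem:regular} every other point is topologically regular. So $d$ is a topological Morse function and the two notions of critical point agree. The critical set is therefore closed and discrete, as noted in Section~\ref{sec:background}. It lies in the compact set $\conv\Surf$, so it is finite.
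\end{proof}

\section{Discussion}

The proof is short because it never describes the medial axis. Non-degeneracy of $L_\iota$ isolates each configuration before anything is known about the rest of its contact set, and one perturbation then controls that whole set. Even the bound $|\Gamma(q)|\le n+1$ at critical points, for which \cite{SYM} appeals to Yomdin's theorem, is obtained only at the end, from (N3a).

Codimension one is needed only to define the sign and to treat the points of $\Surf$. With (N2) read as the Hessian condition, Lemma~\ref{lem:mintype} and Propositions~\ref{prop:sard}--\ref{prop:hessian} hold with the same proofs in any codimension. We have not addressed the further results of \cite{ACSD} on openness, stability and sampling, which go beyond the theorem of \cite{SYM}.

\end{document}
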